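\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{Degrees of Rigidity for Souslin Trees by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs and Hamkins proved under $\diamondsuit$ that six rigidity properties of
Souslin trees are related only by the evident implications. We give a short,
self-contained proof. Our trees arise by evaluating polynomials along a
coherent Souslin tree, and Lagrange interpolation replaces all diagonalization
against names for branches.
\end{abstract}

\section{Introduction}

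The study of rigid Souslin trees goes back to Jensen and Jech (see
\cite{DJ74}, \cite{Jec72}). Fuchs and Hamkins \cite{FH09} asked how much
rigidity survives when one forces with the tree itself. They arrived at six
properties, and their main theorem determines all the implications among them.
This paper gives a short proof of that theorem.

The original proof rests on three counterexamples. Two are assembled from a
very rigid tree given by a $\diamondsuit$ construction. The third needs a
second and much longer construction, in which infinitely many trees are built
together, each acting on the next, while names for unwanted branches are
sealed in four separate cases. We use $\diamondsuit$ once, to seal the
antichains of a coherent tree whose nodes are sequences of polynomials. One
formula turns this tree into a rigid one. Linear polynomials give the difficult
counterexample at once, and quadratic polynomials give a tree from which the
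other two are made by attaching one extra cone.

The idea of finding a rigid tree inside a coherent one is due to Larson
\cite{Lar99} (see also \cite{SZ99}). The closest earlier work is by
Scharfenberger-Fabian \cite{SF10}. He factors a strongly homogeneous Souslin
tree into free trees, shows that forcing with some of the factors makes the
product of the others homogeneous, and uses his decomposition to separate
further rigidity notions from \cite{FH09}. We use the same mechanism, including
the device of numbering the nodes on each level of a quotient tree and letting
the number govern the next step. His argument needs ``optimal matrices of
partitions,'' built by a threefold recursion, and transfinite inductions about
tree equivalence relations. Here these are replaced by formula
\eqref{eq:follow} and the one-paragraph proof of Lemma~\ref{lem:interpolation}.
Interpolation plays the role familiar from Shamir's secret sharing
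\cite{Sha79}. From \cite{FH09} we keep the reduction to three examples and the
idea of joining a tree to copies and restrictions of itself.

We now fix terminology. For a tree $T$, write $|p|$ for the height of a node
$p$, $T(\alpha)$ for level $\alpha$, and $T|\alpha$ for the part below that
level. The \emph{cone} at $p$ is $T_p=\{q\in T\mid q\ge p\}$, and $p\perp q$
means that $p$ and $q$ are incomparable. A \emph{normal $\omega_1$-tree} has a
root, height $\omega_1$ and countable levels; each node has at least two
immediate successors and has extensions to all higher levels; and nodes of
limit height are determined by their predecessors. It is \emph{Souslin} if its
antichains are countable, and \emph{$\omega$-splitting} if each node has
infinitely many immediate successors. A branch is \emph{cofinal} if it meets
every level. For $p_1,\dots,p_n$ on one level,
$T_{p_1}\otimes\dots\otimes T_{p_n}$ is the tree of those tuples in
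$T_{p_1}\times\dots\times T_{p_n}$ whose entries have a common height, ordered
coordinatewise. In forcing, higher nodes are stronger, so this tree is dense in
the product.

Besides the product lemma, we need only elementary facts about forcing. A
branch generic over a model does not belong to it, because our trees split. A
Souslin tree preserves $\omega_1$. Finally, \emph{every cofinal branch through a
Souslin tree of $V$, in any extension, is $V$-generic}: a maximal antichain in
$V$ lies below some level, and each node of that level extends one of its
members.

\begin{definition}[\cite{FH09}]
A tree $T$ is \emph{rigid} if the identity is its only automorphism, and
\emph{totally rigid} if cones at different nodes are never isomorphic. It has
the \emph{unique branch property} (is \emph{UBP}) if forcing with $T$ always
adds exactly one cofinal branch to $T$. It has one of these three properties
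\emph{absolutely} if it has that property in every generic extension by $T$.
\end{definition}

\begin{figure}[ht]
\[
\begin{array}{ccc}
\text{UBP}&\longleftarrow&\text{absolutely UBP}\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\text{totally rigid}&\longleftarrow&\text{absolutely totally rigid}\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\text{rigid}&\longleftarrow&\text{absolutely rigid}
\end{array}
\]
\caption{The six properties}\label{fig:diagram}
\end{figure}

We include the proof of the positive implications for completeness.

\begin{thm}[\cite{FH09}]\label{thm:arrows}
The implications in Figure~\ref{fig:diagram} hold for Souslin trees.
\end{thm}

\begin{proof}
A nontrivial automorphism restricts to an isomorphism between two different
cones, so total rigidity implies rigidity. That UBP implies total rigidity is a
special case of Lemma~\ref{lem:identity}, which is proved directly below. Both
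arguments apply to all normal $\omega_1$-trees, and running them in the
extension gives the right column. The two lower horizontal arrows hold because
isomorphisms persist to extensions.

For the top arrow, suppose that $c$ is generic for $T$ and $d\ne c$ is a
cofinal branch in $V[c]$. Then $d$ is $V$-generic too. If $b$ is generic over
$V[c]$, then by the product lemma each of $c$ and $d$ is generic over $V[b]$.
Both lie in $V[b][c]$, so $T$ is not UBP in $V[b]$.
\end{proof}

\begin{mainthm}[Fuchs and Hamkins]
Assume $\diamondsuit$. If no path of arrows in Figure~\ref{fig:diagram} leads
from a property $A$ to a different property $B$, then some $\omega$-splitting
Souslin tree has $A$ and lacks $B$. Hence, if ZFC is consistent, it proves no
implications among the six properties except those given by such paths.
\end{mainthm}

Section~\ref{sec:trees} constructs the basic trees, and
Section~\ref{sec:separating} proves the Main Theorem.
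Section~\ref{sec:larger} records what the construction gives in higher degrees.

\section{Very rigid Souslin trees from polynomials}\label{sec:trees}

Sequences are ordered by extension. For sequences of the same length, $s=^*t$
means that they differ in finitely many places. If $|t|\le|s|$, let $t*s$ be
the result of overwriting the first $|t|$ entries of $s$ by $t$. We start with
the classical coherent tree (see \cite[Chapter IV]{DJ74},
\cite[Lemma 1.2]{Lar99}).

\begin{lem}\label{lem:coherent}
Assume $\diamondsuit$, and let $P$ be a countably infinite set. There is a
Souslin tree $S\subseteq P^{<\omega_1}$, closed under initial segments, such
that each level $S(\alpha)$ is a full $=^*$-class of $P^\alpha$.
\end{lem}

Note that $t*s\in S$ whenever $s,t\in S$ and $|t|\le|s|$. In particular, nodes
extend to all higher levels. The same holds at each stage of the construction.

\begin{proof}
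By the usual coding, $\diamondsuit$ gives sets $A_\alpha$ such that whenever
$A\subseteq P^{<\omega_1}$ has countably many members of each length,
$A\cap P^{<\alpha}=A_\alpha$ for stationarily many $\alpha$. Let
$S(0)=\{\emptyset\}$, and let $S(\alpha+1)$ consist of all one-step extensions
of members of $S(\alpha)$.

At a limit $\alpha$, let $M=A_\alpha$ if this is a maximal antichain of
$S|\alpha$, and let $M=\{\emptyset\}$ otherwise. For each $t\in S|\alpha$, the
set
\[
D_t=\{s\in S|\alpha\mid |s|\ge|t|\text{ and $t*s$ extends a member of }M\}
\]
is dense in $S|\alpha$. Indeed, given $s$ with $|s|\ge|t|$, extend $t*s$ to
some $u\in S|\alpha$ that extends a member of $M$. Then $s*u$ extends $s$, and
$t*(s*u)=u$. Let $s_\alpha\in P^\alpha$ be the union of a chain meeting the
countably many sets $D_t$, and let $S(\alpha)$ be its $=^*$-class. Each member
of $S(\alpha)$ equals $t*s_\alpha$ for some $t\in S|\alpha$, and so extends a
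member of $M$.

The resulting $S$ is a normal $\omega_1$-tree. If $A$ is a maximal antichain,
then $A\cap(S|\alpha)$ is maximal in $S|\alpha$ for a club of limit ordinals
$\alpha$, and for one of them it equals $A_\alpha$. Every node of height
$\alpha$ then extends a member of $A_\alpha$, so $A=A_\alpha$ is countable.
\end{proof}

Assume $\diamondsuit$ and fix $n\ge2$. Take $S$ as in
Lemma~\ref{lem:coherent}, with $P$ the set of rational polynomials of degree
less than $n$. By recursion on levels we define a map
$\varphi\colon S\to\Q^{<\omega_1}$, its range $T=T^{(n)}$, and a \emph{label}
$x_t\in\Q$ for each $t\in T$. For $s\in S(\alpha)$, let
$\varphi(s)\in\Q^\alpha$ be given by
\[
\varphi(s)(\xi)=s(\xi)\bigl(x_{\varphi(s\rest\xi)}\bigr)\qquad(\xi<\alpha).
\]
Then give the countably many members of $T(\alpha)=\varphi[S(\alpha)]$ pairwise
distinct labels. Clearly $\varphi(s)\rest\xi=\varphi(s\rest\xi)$.

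For $p=\varphi(u)\in T$ and $s\in S$ with $|s|\ge|p|$, put
$p\cdot s=\varphi(u*s)$. This is a node $t\in T$ of height $|s|$ that extends
$p$ and satisfies
\begin{equation}\label{eq:follow}
t(\xi)=s(\xi)\bigl(x_{t\rest\xi}\bigr)\qquad\text{for }|p|\le\xi<|s|.
\end{equation}
By induction on $\xi$ it is the only such node, so it does not depend on the
choice of $u$. In words, a node finds its next entry by evaluating the next
polynomial of $s$ at its own label.

The nodes $p\cdot s$ extend $p$ to all higher levels, and constant polynomials
show that $p^\frown y\in T$ for every $y\in\Q$. Choosing one preimage for each
member of an antichain of $T$ gives an antichain of $S$. Thus $T$ is an
$\omega$-splitting Souslin tree. Everything else that we need about it comes
from the next lemma.

\begin{lem}\label{lem:interpolation}
Let $p_1,\dots,p_n\in T(\alpha)$ be distinct, and let $u\in S(\alpha)$. Then
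\[
s\longmapsto(p_1\cdot s,\dots,p_n\cdot s)
\]
is an isomorphism of $S_u$ onto $T_{p_1}\otimes\dots\otimes T_{p_n}$. In
particular, the latter tree is Souslin.
\end{lem}

\begin{proof}
The map preserves lengths and commutes with restriction, so it suffices to show
that each tuple $(q_1,\dots,q_n)$ with $p_i\le q_i\in T(\beta)$ has exactly one
preimage. For $\alpha\le\xi<\beta$ the nodes $q_i\rest\xi$ are distinct, and
hence so are their labels. By Lagrange interpolation there is exactly one
polynomial $s(\xi)\in P$ with
\[
q_i(\xi)=s(\xi)\bigl(x_{q_i\rest\xi}\bigr)\qquad(i=1,\dots,n).
\]
Put $s\rest\alpha=u$. By \eqref{eq:follow}, $s$ is the only possible preimage,
and it is a preimage provided that it lies in $S$. Write $q_i=\varphi(v_i)$.
For all but finitely many $\xi\in[\alpha,\beta)$ we have
$v_1(\xi)=\dots=v_n(\xi)$. This common polynomial solves the displayed
equations, so it is $s(\xi)$. Since also $u=^*v_1\rest\alpha$, we get
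$s=^*v_1$, and so $s\in S$.
\end{proof}

\begin{thm}\label{thm:branches}
If $b_1,\dots,b_{n-1}$ are mutually generic branches through $T^{(n)}$, then
they are its only cofinal branches in $V[b_1,\dots,b_{n-1}]$. In particular,
$T^{(2)}$ is UBP and $T^{(3)}$ is absolutely UBP.
\end{thm}

\begin{proof}
Suppose that this model contains another cofinal branch $b_n$. On some level,
the branches $b_1,\dots,b_n$ pass through distinct nodes $p_1,\dots,p_n$.
Together they form a cofinal branch through the Souslin tree
$T_{p_1}\otimes\dots\otimes T_{p_n}$, and such a branch is $V$-generic. By the
product lemma, $b_n$ is generic over $V[b_1,\dots,b_{n-1}]$, so it cannot
belong to that model.

The case $n=2$ is the UBP. The case $n=3$ says that forcing over $V[b_1]$ adds
$b_2$ and no other cofinal branch, which is the absolute UBP.
\end{proof}

\section{Separating the six properties}\label{sec:separating}

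As in \cite{FH09}, three examples are enough.

\begin{obs}\label{obs:three}
The first assertion of the Main Theorem follows from the existence of
$\omega$-splitting Souslin trees that are, respectively,
\begin{enumerate}
\item absolutely rigid but not totally rigid;
\item absolutely totally rigid but not UBP;
\item UBP but not absolutely rigid.
\end{enumerate}
\end{obs}

\begin{proof}
By Theorem~\ref{thm:arrows}, the first tree has exactly the properties in the
bottom row, the second those in the two lower rows, and the third those in the
left column. If no path leads from $A$ to $B$, then $B$ is in a higher row than
$A$, or else $A$ is on the left and $B$ on the right. Either way, one of the
three trees has $A$ and lacks $B$.
\end{proof}

The first two examples depend on a single lemma, whose proof combines two
arguments of \cite{FH09}. For a normal $\omega_1$-tree $F$, let $E$ be the
suborder of nodes of even height, limit ordinals being even. It is again a
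normal $\omega_1$-tree, and it is dense in $F$.

\begin{lem}\label{lem:identity}
Let $F$ be a normal $\omega_1$-tree with the UBP. If each of $X$ and $Y$ is a
cone of $F$ or a cone of $E$, then any isomorphism $f\colon X\to Y$ is the
identity map. In particular, $X\cong Y$ only if $X=Y$.
\end{lem}

\begin{proof}
Suppose that $f(p)\ne p$. We first arrange that $p\perp f(p)$. If they are
comparable, then by passing to $f^{-1}$ if necessary we may assume $p<f(p)$.
Choose $p'>p$ in $X$ with $p'\perp f(p)$. As $f(p')>f(p)$, we have
$p'\perp f(p')$, and we replace $p$ by $p'$.

Now force a generic branch $b$ through $F$ containing $p$. The chain
$f[b\cap X]$ generates a cofinal branch $c$ of $F$. It contains $f(p)$, so
$c\ne b$. It is new, since $b$ can be recovered from $c$ and $f$. This
contradicts the UBP.
\end{proof}

Let $F$ be an absolutely UBP, $\omega$-splitting Souslin tree, for instance
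$T^{(3)}$. Write $F+X$ for the tree obtained by attaching a disjoint copy of a
tree $X$ to $F$, with the root of the copy as a new immediate successor of the
root of $F$. Both $F+F$ and $F+E$ are $\omega$-splitting Souslin trees. In
either of them, each cone on level $1$ is a copy of a cone of $F$ or of the
dense set $E$. A generic extension by either tree is therefore a generic
extension by $F$. So $F$ is UBP there, and Lemma~\ref{lem:identity} applies in
that extension.

\begin{thm}\label{thm:first}
$F+F$ is absolutely rigid but not totally rigid.
\end{thm}

\begin{proof}
Work in a generic extension by $F+F$. The cones on level $1$ are the $F_p$ for
$p\in F(1)$ and a copy of $F$ itself. By Lemma~\ref{lem:identity} they are
pairwise non-isomorphic and rigid. So every automorphism maps each of them to
itself and is the identity. On the other hand, already in $V$, each $F_p$ with
$p\in F(1)$ occurs twice as a cone of $F+F$.
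\end{proof}

\begin{thm}\label{thm:second}
$F+E$ is absolutely totally rigid but not UBP.
\end{thm}

\begin{proof}
Work in a generic extension by $F+E$. The cones at nodes other than the root
are the $F_p$ with $|p|>0$ and the copies of the $E_p$ with $p\in E$. These
$F_p$ and $E_p$ are pairwise different subsets of $F$, so by
Lemma~\ref{lem:identity} no two are isomorphic. An isomorphism $f$ from the
whole tree onto the cone at some other node $p$ would have $f(p)>p$, and would
make the cones at $p$ and $f(p)$ isomorphic. That has just been excluded, so
the tree is totally rigid.

The UBP fails in $V$ because a generic branch $b$ through the part $F$ yields a
second new branch, given by $b\cap E$, through the attached copy of $E$.
\end{proof}

For the third example we use linear polynomials.

\begin{thm}\label{thm:third}
The tree $T=T^{(2)}$ is UBP, but forcing with $T$ always makes it non-rigid.
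\end{thm}

\begin{proof}
The UBP was proved in Theorem~\ref{thm:branches}. Let $b$ be generic, let $p$
be its node on level $1$, and fix $u\in S(1)$. In $V[b]$, put
\[
B=\{s\in S_u\mid p\cdot s\in b\}.
\]
Let $q\ne p$ be any other node on level $1$. The isomorphism
$S_u\cong T_p\otimes T_q$ of Lemma~\ref{lem:interpolation} carries $B$ onto the
set of pairs whose first entry lies on $b$. Since $b$ has exactly one node of
each height, this set is a copy of $T_q$. Thus all the cones $T_q$ with
$q\in T(1)\setminus\{p\}$ are isomorphic to the same tree $B$. Exchanging two
of them is a nontrivial automorphism of $T$.
\end{proof}

Theorems~\ref{thm:first}, \ref{thm:second} and \ref{thm:third} supply the trees
required by Observation~\ref{obs:three}. Since $\diamondsuit$ holds in $L$, the
assertion about ZFC follows as well, and the Main Theorem is proved.

\section{Higher degrees of rigidity}\label{sec:larger}

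Section 4 of \cite{FH09} extends Figure~\ref{fig:diagram} by further columns,
in which one forces with finite powers of the tree, and by a new top row. A
Souslin tree $T$ is \emph{$k$-fold Souslin off the generic branch} if, once $k$
mutually generic branches are added, $T_p$ is still Souslin for each $p$ on
none of them. The trees $T^{(n)}$ separate the columns of that larger diagram.
We claim no priority for this. Separations of this kind appear in
\cite[Section 3]{SF10}, and a forcing construction in
\cite[Corollary 5.5]{Kru19}.

\begin{thm}
Assume $\diamondsuit$, and let $n\ge2$. Then $T=T^{(n)}$ is $(n-1)$-fold
Souslin off the generic branch, but adding $n-1$ mutually generic branches
makes it non-rigid.
\end{thm}

\begin{proof}
Let $b_1,\dots,b_{n-1}$ be the branches, and let $p$ lie on none of them. Take
a successor ordinal $\alpha>|p|$ at which they pass through distinct nodes
$p_1,\dots,p_{n-1}$, and let $q$ range over the other nodes of $T(\alpha)$. By
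Lemma~\ref{lem:interpolation}, the product
$T_{p_1}\times\dots\times T_{p_{n-1}}\times T_q$ is c.c.c.\ in $V$. So the
extension preserves $\omega_1$, and $T_q$ is c.c.c.\ there. Up to a countable
set, $T_p$ is a countable union of such cones, so it remains Souslin.

Fix $u\in S(\alpha)$. As in Theorem~\ref{thm:third}, each $T_q$ is isomorphic
in the extension to
$\{s\in S_u\mid p_i\cdot s\in b_i\text{ for }1\le i<n\}$. Choose two nodes $q$
with the same immediate predecessor and exchange their cones.
\end{proof}

\end{document}
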